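\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dyck}{\mbox{\textsc{Dyck}}}
\newcommand{\AIndex}{\textsc{Augmented Index}}
\newcommand{\push}{\mathrm{push}}
\newcommand{\pop}{\mathrm{pop}}
\newcommand{\test}{\mathrm{test}}

\title{\bf The streaming complexity of checking parentheses:\\
a short proof by list decoding the index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that a randomized streaming algorithm making~$T$ passes
in one direction needs space~$\Omega(\sqrt N/T)$ to check length~$N$
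expressions with two types of parenthesis. The theorem is due to Jain and Nayak
and, independently, to Chakrabarti, Cormode, Kondapally, and McGregor. It rests
on an information cost trade-off for Augmented Index, which we derive from one
observation: if Alice reveals~$a$ bits about her string, she can write down a
list of~$O(a+1)$ positions that contains Bob's index with constant probability.
The argument works for every constant error below~$1/2$. The same estimates
also give the explicit constants of Jain and Nayak, and the full trade-off
curve of Chakrabarti and Kondapally.
\end{abstract}

\section{Introduction}

A streaming algorithm reads a long input from left to right, a few times over,
and keeps only a small memory. A basic test of this model is the
language~$\dyck(2)$ of correctly nested words over two opening
parentheses~$0,1$ and their closing partners~$\bar 0,\bar 1$. It is generated by
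the grammar
\[
D \quad\to\quad \epsilon \;\mid\; 0\,D\,\bar 0\,D \;\mid\; 1\,D\,\bar 1\,D
\enspace.
\]
All its words have even length. A stack recognizes it in linear space, and the
following theorem limits how far randomness and extra passes can compress the
stack.

\begin{theorem}[\cite{JN,CCKM}]
\label{thm-1}
Fix~$\delta<1/2$. For even~$N$ and any~$T\ge1$, a randomized streaming algorithm
that makes~$T$ left-to-right passes and decides~$\dyck(2)$ on words of
length~$N$ with error at most~$\delta$ needs space~$\Omega(\sqrt N/T)$.
\end{theorem}

Corollary~\ref{cor-dyck} gives a quantitative form. The bound was conjectured by
Magniez, Mathieu, and Nayak~\cite{MMN}. They treated the one-pass case, and
showed that~$O(\log^2N)$ space is enough if a second pass may run backwards.

Their work reduces the question to the communication problem \AIndex. Here Alice
holds~$x\in\{0,1\}^n$. Bob holds a string~$y=x[1,k-1]\,b$, where~$k\in[n]$
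and~$b$ is a bit, and they must compute~$f_n(x,y)=x_k\oplus b$. Let~$\mu$ be the
uniform distribution on~$(x,k,b)$, and let~$\mu_0$ be~$\mu$ conditioned
on~$b=x_k$. The difficulty in Theorem~\ref{thm-1} lies in the following
statement about internal information cost, which is defined in
Section~\ref{sec-commn}.

\begin{theorem}
\label{thm-2}
Fix~$\eps<1/2$. If a randomized protocol computes~$f_n$ with error at
most~$\eps$ on~$\mu$, then under~$\mu_0$ Alice has information cost~$\Omega(n)$
or Bob has information cost~$\Omega(1)$.
\end{theorem}

The protocol may use any number of messages, and both public and private coins.
Jain and Nayak~\cite{JN} state this result for~$\eps<1/4$. Our precise version
is Theorem~\ref{thm-main}.

The idea of our proof is as follows. At the end of the protocol, Alice works out
how much the transcript says about each bit~$x_l$ to someone who knows the
earlier bits. She marks position~$l$ with probability equal to this amount.
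Correctness forces her to mark Bob's index~$k$ with constant probability. The
expected number of marks after~$k$ is \emph{exactly} her information cost~$a$.
So~$k$ is often among the last~$O(a+1)$ marks. If~$a$ is much smaller than~$n$,
she has therefore learnt something about~$k$.

We know of two earlier proofs of the trade-off. Jain and Nayak~\cite{JN} split
the indices into two halves, bound two Hellinger distances by average encoding,
and join four runs of the protocol using cut-and-paste, convexity, and triangle
inequalities. Their method was later adapted to priority queues with time
stamps~\cite{FM} and to quantum algorithms~\cite{NT}. Chakrabarti, Cormode,
Kondapally, and McGregor~\cite{CCKM} use two averaging steps to isolate one
transcript with four good properties. Their Fat Transcript Lemma then rules it
out by approximating its input distribution with a product distribution. (We
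refer to their April 2010 version, which assumes error~$1/\log^2n$; as reported
in~\cite{JN}, they later strengthened it.) Our proof neither compares runs nor
selects a transcript. It consists of one application of Bayes' rule, followed by
the Chain Rule and the Jensen, Markov, and Pinsker Inequalities.

The argument of~\cite{CCKM} is the closest to ours, and we take two ideas from
it. One is to bound the error using only Alice's factor in the rectangle
property, as in their Eq.~(16). The other is to compare Bob's index with an
independent one through the Pinsker Inequality. Charging predictable bits by the
Chain Rule is familiar from random access codes~\cite{Nayak}, and the reduction
in Section~\ref{sec-streaming} is that of~\cite{MMN}. What we add is the marking
and list decoding argument, together with the observation that one sequence of
posterior probabilities controls both the error and Alice's internal cost.

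Sections~\ref{sec-ai} and~\ref{sec-streaming} contain the whole proof of
Theorems~\ref{thm-1} and~\ref{thm-2}. Section~\ref{sec-refine} is not needed for
them. It recovers the numerical bounds of~\cite{JN} and the stronger trade-off
of Chakrabarti and Kondapally~\cite{CK}. We know the latter result from its
statement in~\cite{JN}, and have not compared proofs.

\section{Information cost of Augmented Index}
\label{sec-ai}

We fix notation in Sections~\ref{sec-info} and~\ref{sec-commn}, and prove the
trade-off in Section~\ref{sec-main}.

\subsection{Background from information theory}
\label{sec-info}

We write~$[n]=\{1,\dots,n\}$ and~$x[1,k]=x_1\cdots x_k$. Entropy~$\rH$ and mutual
information~$\rI$ are measured in bits. For a number~$z\in[0,1]$, $\rH(z)$ is the
binary entropy function, which is concave and increases on~$[0,1/2]$. We use the
Chain Rule, the Data Processing Inequality, and the following standard form of
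the Pinsker Inequality (see~\cite{CT}).

\begin{proposition}[Pinsker]
\label{prop-pinsker}
Let~$K,Z$ be jointly distributed, and let~$K'$ be distributed as~$K$ but
independent of~$Z$. If a function~$F$ takes values in an interval of
length~$\lambda$, then
\[
\E\,F(K,Z)-\E\,F(K',Z)\quad\le\quad
\lambda\sqrt{\tfrac{\ln2}{2}\;\rI(K:Z)}\enspace.
\]
\end{proposition}

\subsection{Protocols and their information cost}
\label{sec-commn}

Consider a protocol with inputs~$X,Y$, a public random string~$R$, and message
transcript~$M$. Each party may also have a private random string. One party
produces the output~$O$, which need not appear in~$M$. We write~$W=(R,M)$.

The only property of protocols we need is the usual rectangle property (see,
e.g.,~\cite{BJKS}).

\begin{proposition}
\label{prop-rect}
If Bob produces the output, there are non-negative functions~$p_w,q_{w,o}$ such
that on every input~$(x,y)$,
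\[
\Pr[W=w,\ O=o]\quad=\quad p_w(x)\,q_{w,o}(y)\enspace.
\]
\end{proposition}
\begin{proof}
Let~$w=(r,m)$. The event occurs exactly when~$R=r$, Alice's private coins are
consistent with~$(x,w)$, and Bob's are consistent with~$(y,w,o)$. These three
events are independent. Let~$p_w(x)$ be the probability of the first two.
\end{proof}

For \AIndex, let~$(X,K,B)$ be drawn from~$\mu$ and put~$Y=X[1,K-1]\,B$. Note
that~$K$ is the length of~$Y$. We write~$\E$ for expectation under~$\mu$,
and~$\E_0$ for expectation under~$\mu_0$. Under~$\mu_0$, the variables~$X$
and~$K$ are still uniform and independent, and~$Y=X[1,K]$. The \emph{information
costs} of Alice and Bob, always taken under~$\mu_0$, are
\begin{align*}
a\quad&=\quad\rI(X:M\,|\,YR)\quad=\quad\rI(X:W\,|\,Y)\enspace,\\
c\quad&=\quad\rI(Y:M\,|\,XR)\quad=\quad\rI(K:XW)\enspace.
\end{align*}
The expressions on the right follow from the Chain Rule, as~$R,X,K$ are
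independent.

If Alice produces the output, she can send it to Bob as an extra message. This
raises~$a$ by at most~$\rH(O)\le1$. It leaves~$c$ unchanged, since~$O$ is
independent of~$Y$ given~$XW$, by Proposition~\ref{prop-rect} with the roles
exchanged.

\subsection{The trade-off}
\label{sec-main}

The next theorem implies Theorem~\ref{thm-2}.

\begin{theorem}
\label{thm-main}
Suppose a protocol for~$f_n$, with Bob producing the output, has error at
most~$\eps<1/2$ on~$\mu$. Let~$g=1-\rH\bigl(2\eps(1-\eps)\bigr)$, which is
positive. Then
\[
2\sqrt{a/n}+\sqrt c\quad\ge\quad g-\frac1n\enspace.
\]
If Alice produces the output, the same holds with~$a+1$ in place of~$a$.
\end{theorem}

\begin{proof}
By the preceding remark, we may assume that Bob produces the output. We use the
following lemma, which is proved immediately afterwards. Informally, $U_l$ is
the error of the best guess for~$X_l$ from the transcript and the earlier bits.

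\begin{lemma}
\label{lem-guess}
There are~$U_1,\dots,U_n\in[0,1/2]$, all functions of~$(X,W)$, such that
\[
\E_0\sum_{l>K}\bigl(1-\rH(U_l)\bigr)\;=\;a
\qquad\text{and}\qquad
\E_0\,U_K\;\le\;2\eps(1-\eps)\enspace.
\]
\end{lemma}

Run the protocol on~$\mu_0$. Using fresh coins, Alice marks each~$l\in[n]$ with
probability~$1-\rH(U_l)$. By the lemma, the expected number of marked positions
after~$K$ is~$a$. By the lemma and the concavity of~$\rH$, position~$K$ is marked
with probability at least~$g$.

For an integer~$t\ge1$, let~$S$ consist of the last~$t$ marked positions, or of
all of them if there are fewer. If~$K$ is marked but is not in~$S$, then at
least~$t$ marks follow it. By the Markov Inequality, this has probability at
most~$a/t$. Also, $S$ is generated from~$(X,W)$ and fresh coins. Hence
\begin{equation}
\label{eqn-list}
\Pr[K\in S]\;\ge\;g-\frac at\enspace,\qquad
|S|\;\le\;t\enspace,\qquad
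\rI(K:S)\;\le\;c\enspace.
\end{equation}
A uniform index independent of~$S$ lies in~$S$ with probability at most~$t/n$. So
Proposition~\ref{prop-pinsker} gives
\[
g-\frac at\quad\le\quad\frac tn+\sqrt c\enspace.
\]
Taking~$t=\lfloor\sqrt{an}\rfloor+1$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-guess}]
Take~$p_w$ from Proposition~\ref{prop-rect}. For a string~$u$ of length at
most~$n$, let~$p_w(u)$ be the sum of~$p_w(x)$ over all~$x\in\{0,1\}^n$ that begin
with~$u$. Define
\[
U_l\quad=\quad\frac{\min\{p_W(u0),\,p_W(u1)\}}{p_W(u)}\enspace,
\qquad\text{where }u=X[1,l-1]\enspace.
\]
The denominator is positive with probability~$1$.

Let~$l\ge k$. Under~$\mu$, condition on~$W=w$, on a value~$Y=y$ of length~$k$, and
on~$X[1,l-1]=u$. Every string~$x$ that begins with~$u$ is consistent with~$y$, and
all such pairs~$(x,y)$ are equally likely a priori. By Bayes' rule, the
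conditional probability of such an~$x$ is proportional to~$p_w(x)$, because
Bob's factor does not depend on~$x$. This remains so if we also condition
on~$O$. In either case,
\begin{equation}
\label{eqn-post}
\text{the two values of~$X_l$ have conditional probabilities~$U_l$
and~$1-U_l$,}
\end{equation}
in some order. We use this first for~$l>k$, and then for~$l=k$.

For~$l>k$, the strings~$y$ and~$u$ determine whether~$B=X_K$.
So~\eqref{eqn-post} holds under~$\mu_0$ as well. Under~$\mu_0$, given~$Y=y$, the
bits~$X_1,\dots,X_k$ are fixed and the rest are uniform and independent. The
Chain Rule gives
\begin{align*}
\rI(X:W\,|\,Y=y)
&\quad=\quad\sum_{l>k}\Bigl(1-\rH\bigl(X_l\,\big|\,W,\,X[1,l-1],\,Y=y\bigr)\Bigr)\\
&\quad=\quad\sum_{l>k}\E_0\bigl[\,1-\rH(U_l)\,\big|\,Y=y\,\bigr]\enspace.
\end{align*}
Averaging over~$y$ proves the first claim.

For~$l=k$, work under~$\mu$ and condition on~$W,Y,O$. This fixes~$X[1,K-1]$, $B$,
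and~$U_K$. The output is wrong for one of the two values of~$X_K$,
so~\eqref{eqn-post} gives~$\E\,U_K\le\eps$. It also shows that the
event~$B=X_K$ has conditional probability at most~$1-U_K$. That event has
overall probability~$1/2$, and therefore
\[
\E_0\,U_K\;=\;2\,\E\bigl[U_K\,\mathbf 1_{B=X_K}\bigr]
\;\le\;2\,\E\bigl[U_K(1-U_K)\bigr]\;\le\;2\eps(1-\eps)\enspace.
\]
The last step holds because~$z(1-z)$ is concave and increasing on~$[0,1/2]$.
\end{proof}

\section{From streaming algorithms to protocols}
\label{sec-streaming}

A $T$-pass algorithm with space~$s$ keeps an~$s$-bit state while it reads its
input~$T$ times from left to right. We allow each update to depend arbitrarily
on the current state and letter, the position, the pass number, and a random
string~$\rho$ that is not counted as space. The output is a function of the final
state and~$\rho$.

The following reduction is due to Magniez, Mathieu, and Nayak~\cite{MMN}, and
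appears for multiple passes in~\cite{JN,CCKM}. We prove it directly for two
parties.

\begin{theorem}
\label{thm-red}
Let~$N\ge4n^2$ be even. Suppose a $T$-pass algorithm with space~$s$
decides~$\dyck(2)$ on words of length~$N$ with error at most~$\delta$. Then there
is a protocol for~$f_n$ with error at most~$\delta$ on every input, $a\le sT$,
and~$c\le sT/n$.
\end{theorem}

\begin{proof}
For~$z\in\{0,1\}^k$ with~$k\le n$, define
\[
\push(z)=z_k\cdots z_1\enspace,\quad
\pop(z)=\bar z_1\cdots\bar z_k\enspace,\quad
\test(z)=\pop(z)\,\push(z)\,(0\bar0)^{n-k}\enspace.
\]
A stack that has just read~$\push(x)$ gets through~$\test(y)$ without a mismatch
exactly when~$y$ is a prefix of~$x$, and is then left unchanged. So, for
inputs~$(x^i,y^i)_{i\in[n]}$ to~$f_n$, the word
\[
\push(x^1)\,\test(y^1)\;\cdots\;\push(x^n)\,\test(y^n)\;\;
\pop(x^n)\cdots\pop(x^1)
\]
is in~$\dyck(2)$ if and only if~$f_n(x^i,y^i)=0$ for all~$i$. It has
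length~$4n^2$, and we pad it to length~$N$ with copies of~$0\bar0$.

For~$j\in[n]$, define a protocol~$\Pi_j$ as follows. The parties use their input
as the~$j$th pair, and draw the other pairs~$(X^i,X^i[1,K^i])$ independently
from~$\mu_0$. The string~$\rho$, all~$X^i$ with~$i\ne j$, and all~$K^i$
with~$i<j$ are public. Bob draws the~$K^i$ with~$i>j$ privately. Thus Bob knows
the part of the word from~$\test(y^j)$ through~$\test(y^n)$, and Alice knows the
rest. They simulate the algorithm. In each pass, Alice sends its state at the
start of Bob's part, and Bob returns its state at the end of that part. Alice
outputs~$0$ if the algorithm accepts, and~$1$ otherwise. The error is at
most~$\delta$.

Each message from Bob is independent of Alice's input given his input, the
public coins, and the earlier messages (apply Proposition~\ref{prop-rect} with
that message as the output). So by the Chain Rule, Alice's cost is at most
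the~$sT$ bits that she sends.

Let~$Z$ be the sequence of~$T$ states sent by Bob, and
let~$\mathbf X=(X^1,\dots,X^n)$. When the~$j$th pair is also drawn from~$\mu_0$,
the joint distribution of~$\mathbf X,K^1,\dots,K^n,\rho,Z$ does not depend
on~$j$. Alice's messages are determined by her input, the public coins, and~$Z$.
So Bob's costs~$c_j$ in the protocols~$\Pi_j$ satisfy
\[
\sum_{j=1}^nc_j\;=\;\sum_{j=1}^n\rI(K^j:Z\,|\,\mathbf X\,\rho\,K^1\cdots K^{j-1})
\;=\;\rI(K^1\cdots K^n:Z\,|\,\mathbf X\,\rho)\;\le\;sT\enspace.
\]
Choose~$j$ with~$c_j\le sT/n$.
\end{proof}

Theorems~\ref{thm-main} and~\ref{thm-red} together give
$3\sqrt{(sT+1)/n}\ge g-1/n$. This proves Theorem~\ref{thm-1} in the following
form.

\begin{corollary}
\label{cor-dyck}
Let~$\delta<1/2$ and~$g=1-\rH(2\delta(1-\delta))$. Let~$N$ be even, and suppose
that~$n=\lfloor\sqrt N/2\rfloor\ge1/g$. A $T$-pass algorithm for~$\dyck(2)$ with
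error at most~$\delta$ on words of length~$N$ has space
\[
s\quad\ge\quad\frac1T\left[\frac{(gn-1)^2}{9n}-1\right]\enspace.
\]
\end{corollary}

\section{Two refinements}
\label{sec-refine}

\subsection{The full trade-off curve}

Replacing the Pinsker Inequality by a Fano-type bound gives the result
of~\cite{CK}, that Alice's cost can fall at most exponentially with Bob's.

\begin{proposition}
In the setting of Theorem~\ref{thm-main}, with Bob producing the output,
\[
1+\frac{2a}{g}\quad\ge\quad n\,2^{-2(c+1)/g}\enspace.
\]
\end{proposition}
\begin{proof}
Take~$t=\lfloor2a/g\rfloor+1$ in~\eqref{eqn-list}, so
that~$\pi=\Pr[K\in S]\ge g/2$. We may assume that~$t\le n$. Conditioning on
whether~$K\in S$ gives $\rH(K|S)\le1+\pi\log_2t+(1-\pi)\log_2n$. Hence
$c\ge(g/2)\log_2(n/t)-1$, and the claim follows.
\end{proof}

\subsection{The explicit constants}

Jain and Nayak prove the following inequality for even~$n$
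\cite[Theorem~2.6]{JN}. It too follows from Lemma~\ref{lem-guess}, if we use a
weighted count in place of the list.

\begin{proposition}
\label{prop-const}
For~$n\ge2$, every protocol for~$f_n$ with error at most~$\eps<1/4$ on~$\mu$
satisfies
\[
\sqrt{a/n}+\sqrt{2c}\quad\ge\quad
\frac{1-4\eps}{4\sqrt{\ln2}}-\sqrt{\frac{\rH(2\eps)}{n}}\enspace.
\]
\end{proposition}
\begin{proof}
Put~$v=1-4\eps$ and~$\theta=1-1/n$. We may assume that the right side is
positive, i.e., that~$nv^2>(16\ln2)\,\rH(2\eps)$. Then
\begin{equation}
\label{eqn-size}
nv^2+v\quad\ge\quad5/2\quad\ge\quad2+1/n\enspace.
\end{equation}
Indeed, for~$v\ge0.9$ this follows from~$n\ge2$, and for~$v<0.9$ it follows
from~$\rH(2\eps)\ge\rH(0.05)>1/4$.

If Alice produces the output, sending it to Bob raises~$a$ by at
most~$\rH(2\eps)$, since the error under~$\mu_0$ is at most~$2\eps$. So it
suffices to prove the lower bound~$v/(4\sqrt{\ln2})$, under~\eqref{eqn-size},
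when Bob produces the output.

Let~$V_l=1-2U_l\in[0,1]$. Lemma~\ref{lem-guess} and the standard bound
$1-\rH(U_l)\ge V_l^2/(2\ln2)$ give
\[
\E_0\sum_{l>K}V_l^2\;\le\;2a\ln2\enspace,\qquad
\E_0\,V_K\;\ge\;(1-2\eps)^2\;=\;\frac{(1+v)^2}{4}\enspace.
\]
For fixed~$(X,W)$, the numbers
$F(k)=\frac1n\bigl[(k-1)V_k-\sum_{l>k}V_l\bigr]$ lie in~$[-\theta,\theta]$ and
sum to zero over~$k\in[n]$. Proposition~\ref{prop-pinsker} therefore gives
$\E_0F(K)\le\theta\sqrt{2c\ln2}$. Since~$\E_0(n-K)=(n-1)/2$, the Cauchy--Schwarz
Inequality gives $\frac1n\E_0\sum_{l>K}V_l\le\sqrt{\theta(a/n)\ln2}$. Adding
these,
\[
\sqrt{\theta\ln2}\,\Bigl(\sqrt{a/n}+\sqrt{2c}\Bigr)\quad\ge\quad
\E_0\Bigl[\frac{K-1}{n}\,V_K\Bigr]\enspace.
\]
Now $\frac{K-1}{n}V_K\ge\frac12V_K-\max\{0,\frac12-\frac{K-1}{n}\}$. Summing an
arithmetic progression shows that the last term has mean at
most~$(1+1/n)^2/8$. So the right side above is at least
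\[
\frac{(1+v)^2-(1+1/n)^2}{8}\quad\ge\quad
\frac v4\Bigl(1-\frac1{2n}\Bigr)\quad\ge\quad\frac v4\sqrt\theta\enspace,
\]
where the first inequality is a rearrangement of~$nv^2+v\ge2+1/n$.
\end{proof}

For the protocol of Theorem~\ref{thm-red}, the left side in
Proposition~\ref{prop-const} is at most~$(1+\sqrt2)\sqrt{sT/n}$. When the right
side is non-negative, squaring gives the explicit space bound
of~\cite[Corollary~3.3]{JN}.

\section{Concluding remarks}

The proof turns on the fact that the posterior of~$X_l$, for every~$l\ge K$, is
given by one formula that does not involve Bob's input. At~$l=K$ this formula
measures correctness, and at~$l>K$ it measures Alice's cost. Alice can evaluate
it at all positions without knowing~$K$, and this is what lets her search
for~$K$.

The argument conditions on a classical transcript. It therefore does not give
the separate quantum trade-off of~\cite{JN}, or the~$\Omega(\sqrt N/T^3)$ quantum
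space bound of Nayak and Touchette~\cite{NT}. It would be interesting to know
whether a quantum form of the list decoding step improves the dependence on~$T$
there.

\end{document}
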